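\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\mer}{mer}

\title{Weighted Pseudorandom Generators for Read-Once Branching Programs with the Optimal Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weighted pseudorandom generators (WPRGs) for standard read-once branching programs of length $n$ and width $w$. For small error $\eps$, the best known constructions are due to Cheng and Wu and to Chen, Cohen, Doron, Khaskelberg and Ta-Shma. They have seed length $O(D+\log(1/\eps))$, where
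\[
D=\frac{\log n\,\log(nw)}{\log\left(2+\frac{\log w}{\log n}\right)}+\log(nw)\,\log\log\left(4+\frac{\log w}{\log n}\right).
\]
We construct an explicit $\eps$-WPRG with seed length
\[
2\log(1/\eps)+O\left(D+\sqrt{D\log(1/\eps)}\right).
\]
The coefficient $2$ is optimal. For $\omega(D)\le\log(1/\eps)\le n/2$, the number of seeds drops from $\eps^{-O(1)}$ to $\eps^{-2-o(1)}$, and the seed length is within a factor $1+o(1)$ of that of the best non-explicit WPRG.

For $n=\poly\log w$ we have $D=O(\log w\log\log\log w)$, and one would like to replace this by $O(\log w)$. We do not achieve this. We prove that it is impossible for every generator whose error bound has sum-of-squares proofs of degree $2^{\sqrt{\log w}}$. This lower bound has the same form as the triple-logarithmic term of Cheng and Wu, including its dependence on $\eps$.
\end{abstract}

\section{Introduction.}

On a fixed input, a space-bounded randomized algorithm processes its random bits as a read-once branching program. Black-box derandomization asks for a small set of strings from which the acceptance probability of every such program can be estimated.

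\begin{definition}[ROBP]
A read-once branching program of length $n$ and width $w$ over $\Sigma=\{0,1\}^s$ has layers $V_0,\dots,V_n$ of $w$ nodes each. Every node of $V_{i-1}$ has one edge into $V_i$ for each symbol of $\Sigma$. An input $z\in\Sigma^n$ selects a path from a fixed start node in $V_0$. The program outputs $f(z)=1$ if this path ends in a fixed set of accept nodes, and $f(z)=0$ otherwise. We write $\cB_{n,s,w}$ for this class.
\end{definition}

An $\eps$-pseudorandom generator (PRG) is a map $G:\{0,1\}^d\to\Sigma^n$ with $|\E_r f(G(r))-\E f|\le\eps$ for all $f\in\cB_{n,s,w}$. For $s=1$, the generators of Nisan \cite{Nis92} and of Impagliazzo, Nisan and Wigderson \cite{INW94} have seed length $d=O(\log n\log(nw/\eps))$. Nisan and Zuckerman \cite{NZ96} and Armoni \cite{Arm98} obtained shorter seeds for short and wide programs with moderate error. A recent preprint \cite{Ope26} announces $\mathbf{BPL}=\mathbf{L}$. The construction of generators, which must work without seeing the program, is a separate problem.

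\subsection{Weighted pseudorandom generators.}

Braverman, Cohen and Garg \cite{BCG20} showed that the dependence on $\eps$ improves when the outputs may carry signed weights.

\begin{definition}[WPRG]
A $W$-bounded $\eps$-WPRG for $\cB_{n,s,w}$ with seed length $d$ is a pair $G:\{0,1\}^d\to\Sigma^n$, $\sigma:\{0,1\}^d\to[-W,W]$ such that
\[
\bigl|\E_r[\sigma(r)f(G(r))]-\E f\bigr|\le\eps\qquad\text{for all }f\in\cB_{n,s,w}.
\]
It is \textbf{explicit} if it is computable in space $O(d)$ and time $\poly(d,n)$.
\end{definition}

After the works \cite{CL20,CDRST21,PV21}, Hoza \cite{Hoz21} reached seed length $O(\log n\log(nw)+\log(1/\eps))$. For $n\ge\log w$, the main theorem of Cheng and Wu \cite{CW26} gives
\begin{equation}\label{eq:CW}
\begin{split}
O\biggl(&\frac{\log n\log(nw)}{\max\{1,\log\log w-\log\log n\}}\\
&+\log w\Bigl(\log\log\log w-\log\log\max\Bigl\{2,\frac{\log w}{\log(n/\eps)}\Bigr\}\Bigr)+\log\frac1\eps\biggr).
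\end{split}
\end{equation}
Chen, Cohen, Doron, Khaskelberg and Ta-Shma \cite{CCDKT26} gave a black-box error reduction which matches the known bounds and has optimal dependence on the alphabet. Throughout the paper, let
\[
D=\frac{\log n\,\log(nw)}{\log\left(2+\frac{\log w}{\log n}\right)}+\log(nw)\,\log\log\left(4+\frac{\log w}{\log n}\right).
\]
For $\eps\le1/w$, both results give seed length $O(D+\log(1/\eps))$.

\subsection{WPRG with the optimal error exponent.}

The coefficient of $\log(1/\eps)$ is the exponent of $1/\eps$ in the number of program evaluations. The bounds above leave it an unspecified constant, whereas random sampling has exponent $2$. We show that an explicit WPRG attains the exponent of random sampling.

\begin{theorem}\label{thm:main}
For all $n,w\ge2$ and $\eps\in(0,1/2]$, there is an explicit $\eps$-WPRG for $\cB_{n,1,w}$ with seed length
\[
2\log(1/\eps)+O\left(D+\sqrt{D\log(1/\eps)}\right).
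\]
For every $\gamma\in(0,1)$, this is at most $(2+\gamma)\log(1/\eps)+O(D/\gamma)$.
\end{theorem}

Every $\eps$-WPRG needs seed length $\min\{n,2\log(1/\eps)\}-5$ (Proposition~\ref{prop:lower}). So Theorem~\ref{thm:main} is optimal up to a factor $1+o(1)$ whenever $\omega(D)\le\log(1/\eps)\le n/2$. For $w=\poly(n)$ this range begins at $\omega(\log^2n)$, and for $n=\poly\log w$ it begins at $\omega(\log w\log\log\log w)$. We know of no earlier explicit generator for general ROBPs with exponent $2+o(1)$. When $\log(1/\eps)=O(D)$, the theorem gives nothing beyond \eqref{eq:CW}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
Seed length&Type&Reference\\ \hline
$O(\log n\log(nw/\eps))$&PRG&\cite{Nis92,INW94}\\
$\widetilde O(\log n\log(nw)+\log(1/\eps))$&WPRG&\cite{BCG20}\\
$O(\log n\log(nw)+\log(1/\eps))$&WPRG&\cite{Hoz21}\\
$O(D+\log(1/\eps))$&WPRG&\cite{CW26,CCDKT26}\\
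$2\log(1/\eps)+O\bigl(D+\sqrt{D\log(1/\eps)}\bigr)$&WPRG&Theorem~\ref{thm:main}\\ \hline
$2\log(1/\eps)-5$&lower bound&Proposition~\ref{prop:lower}
\end{tabular}
\caption{Seed lengths for binary ROBPs, for $2^{-n/2}\le\eps\le1/w$.}
\end{table}

The method is black-box, so it also sharpens the error reduction of \cite{CCDKT26}.

\begin{theorem}\label{thm:blackbox}
For every $\gamma>0$ there is a constant $A$ with the following property. If $s\le nw$, then every explicit $n^{-A}$-PRG for $\cB_{n,s,w}$ with seed length $b_0\ge s$ yields an explicit $\eps$-WPRG with seed length
\[
b_0+(2+\gamma)\log(1/\eps)+O_\gamma\Bigl(\log(nw)\log\log\Bigl(4+\frac{\log w}{\log n}\Bigr)\Bigr).
\]
\end{theorem}

\subsection{A barrier for short-wide ROBPs.}

The ideal seed length is $2\log(1/\eps)+O(\log(nw))$, and Theorem~\ref{thm:main} falls short of it. A natural first case is $n=\poly\log w$ and $\eps=1/w$. There the hitting sets of Hoza and Zuckerman \cite{HZ20} have seed length $O(\log w)$, while \eqref{eq:CW} is larger by a factor $\log\log\log w$. We show that low-degree sum-of-squares arguments cannot remove this factor, whatever the construction.

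Fix a branching program and put an unknown sign on each edge. The product of the signs along the computation path is a test of twice the width, and the error of a WPRG on this test is a polynomial in the signs. Call the WPRG \emph{$t$-certified} if, for each program, the bound on this polynomial can be proved using squares of polynomials of degree at most $t$ (Definition~\ref{def:cert}).

\begin{theorem}\label{thm:barrier}
Let $w$ be sufficiently large, $n\ge\log^2w$, $\eps<1/16$ and $t=\lfloor2^{\sqrt{\log w}}\rfloor$. Every $t$-certified $\eps$-WPRG for $\cB_{n,1,w}$ has seed length at least
\[
\frac{\log w}{30}\Bigl(\log\log\log w-\log\log\max\Bigl\{2,\frac{\log w}{\log(1/\eps)}\Bigr\}-8\Bigr).
\]
\end{theorem}

Neither explicitness nor a bound on the weights is assumed. For $n=\poly\log w$, the bound agrees with the second term of \eqref{eq:CW} up to a constant factor and an additive $O(\log w)$.

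Theorem~\ref{thm:barrier} limits a method of proof, and does not rule out explicit optimal generators. The usual analysis of \cite{INW94} by the expander mixing lemma is an example of a certificate, with $t=n$. We have not checked whether the extractors in Armoni's generator have low-degree proofs, so we do not claim that a certified generator attains the lower bound.

\subsection{Technical Overview}

\paragraph{The generator}
Richardson iteration \cite{AKMPSV20,CDRST21,PV21} reduces the problem to estimating products $\E F_1\cdots\E F_\ell$, where each $F_j$ is a matrix-valued function of a seed of a base generator. Suppose we sample these seeds by a walk on a near-optimal expander. Error $2^{-m}$ then costs $2m$ bits at \emph{every} step.

Instead, let $P_a$ be an expander step that costs $2a$ bits and has error about $2^{-a}$. A perfect step equals $\sum_a(P_a-P_{a-1})$. After expanding all steps in this way, the term indexed by $(a_1,\dots,a_{\ell-1})$ has norm about $2^{-\sum a_j}$ and costs $2\sum a_j$ bits. Keeping the terms with $\sum a_j\le m$ gives error about $2^{-m}$ for $2m$ bits \emph{in total}. This truncation is Smolyak's sparse grid \cite{Smo63}, and related truncations appear in \cite{BCG20,CL20}. For the related task of bias amplification, exponent $2+o(1)$ was obtained without weights by Ta-Shma \cite{Ta17}, and for operators in \cite{JMRW22}.

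We also pay once for the base seed, and $O(\log(nwW))$ bits for each factor, where $W$ is the weight of the base generator. A retuning of the Cheng--Wu recursion gives a base generator with any error $2^{-R}$ and with $W=\poly(nw)$ independent of $R$. Balancing the two costs gives the square-root term.

\paragraph{The barrier}
Suppose that a set of strings ends in many intervals, each of which nearly determines the string, and that the earlier symbols determine these intervals. In a random branching program, the paths of such strings form an expanding system of parity constraints. By the method of Grigoriev \cite{Gri01} and Schoenebeck \cite{Sch08}, a certified WPRG must therefore fool the indicator of the set. From these indicators we build a test that accepts most strings but rejects all outputs of the generator. Each round of this construction handles $\Omega(\log w)$ more seed bits and raises the length to a constant power. Polylogarithmic length allows $\Omega(\log\log\log w)$ rounds.

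\section{Preliminaries.}

\subsection{Some notations.}

Logarithms are in base $2$. We assume $n,w\ge2$ and $\eps\le1/2$, and abbreviate
\[
L=\log(nw),\qquad H=\log(1/\eps),\qquad\tau=L/\log n.
\]
Thus $D=L\Lambda$, where $\Lambda=\log n/\log(1+\tau)+\log\log(3+\tau)\ge1$.

For an ROBP $f$, let $f^{[i,j]}(z)$ be the $0/1$ matrix whose $(u,v)$ entry is $1$ when $z$ leads from $u\in V_i$ to $v\in V_j$. We write $\|\cdot\|_\infty$ for the largest absolute row sum and $\|\cdot\|_2$ for the spectral norm. Each row of $f^{[i,j]}(z)$ has a single $1$, so $\|f^{[i,j]}(z)\|_2\le\sqrt w$.

\subsection{Weighted pseudorandom reductions.}

\begin{definition}[\cite{CW26}]
A $(d,K,\eps)$-reduction from a class $\mathcal F$ to a class $\mathcal F'$ consists of maps $\mathsf R_i$ and weights $\sigma_i\in[-K,K]$, for $i\in\{0,1\}^d$. For every $f\in\mathcal F$ we require that each $f\circ\mathsf R_i$ lies in $\mathcal F'$, and that
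$|\E f-\E_i[\sigma_i\,\E(f\circ\mathsf R_i)]|\le\eps$.
\end{definition}

The triangle inequality gives the following.

\begin{lemma}[Composition \cite{CW26}]\label{lem:comp}
A $(d,K,\eps)$-reduction from $\mathcal F$ to $\mathcal F'$, applied to a $W$-bounded $\eps'$-WPRG for $\mathcal F'$ with seed length $d'$, gives a $KW$-bounded $(\eps+K\eps')$-WPRG for $\mathcal F$ with seed length $d+d'$.
\end{lemma}

We use Richardson iteration with a base generator that may itself be weighted. Appendix~\ref{app:rich} contains a proof.

\begin{lemma}[Richardson iteration \cite{AKMPSV20,CDRST21,PV21}]\label{lem:rich}
Let $(G,\sigma)$ be a $\delta$-WPRG for $\cB_{n,s,w}$ with seed length $b\ge s$, and let $k\ge1$. There is a list of at most $(2n)^k$ \emph{templates} $(g_j,\rho_j)_{j=1}^{2k}$, explicitly indexed by $O(k\log n)$ bits, with the following properties.
\begin{enumerate}
\item The $g_j$ fill consecutive, possibly empty, intervals that partition $[n]$. For $x\in\{0,1\}^b$, the string $g_j(x)$ is either a fixed range of symbols of $G(x)$ or the first $s$ bits of $x$. Each function $\rho_j$ is $\pm\sigma$ or $\pm1$.
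\item For all $f\in\cB_{n,s,w}$, with $x_1,\dots,x_{2k}$ independent and uniform,
\[
\biggl|\E f-\sum_{\text{templates}}\E\Bigl[\prod_{j}\rho_j(x_j)\cdot f\bigl(g_1(x_1),\dots,g_{2k}(x_{2k})\bigr)\Bigr]\biggr|\le(4n\delta)^k.
\]
\end{enumerate}
If $\sigma\equiv1$, this gives an $(O(k\log n),n^{O(k)},(4n\delta)^k)$-reduction from $\cB_{n,s,w}$ to $\cB_{2k,b,w}$ with integer weights.
\end{lemma}

We use Armoni's generator in the form given by Chen and Ta-Shma.

\begin{theorem}[\cite{Arm98,CT25}]\label{thm:armoni}
For all $n,s,w$ and $\delta<1/2$, there is an explicit $\delta$-PRG for $\cB_{n,s,w}$ with seed length
\[
s+O\Biggl(\log(nw/\delta)\Biggl(1+\frac{\log n}{\log\bigl(2+\frac{\log w}{\log(n/\delta)}\bigr)}\Biggr)\Biggr).
\]
\end{theorem}

\section{WPRG for standard ROBPs.}

We prove the following version of Theorem~\ref{thm:main}, which allows larger alphabets and also bounds the weights.

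\begin{theorem}\label{thm:full}
For $1\le s\le nw$, there is an explicit $\eps$-WPRG for $\cB_{n,s,w}$ with seed length $s+2H+O(D+\sqrt{DH})$. Its weights are bounded by $2^{O(L+\sqrt{DH})}$.
\end{theorem}

\subsection{A signed expander walk.}

\begin{lemma}\label{lem:walk}
For all positive integers $b,\ell,m$, there is an explicit map from seeds of length at most $b+2m+\ell\log(4m)$ to tuples $(x_1,\dots,x_\ell)\in(\{0,1\}^b)^\ell$ and weights $|\omega|\le(8m^2)^\ell$, with the following property. If $F_1,\dots,F_\ell:\{0,1\}^b\to\R^{w\times w}$ satisfy $\|F_j(x)\|_2\le M$ for all $j$ and $x$, then
\[
\bigl\|\E[\omega\,F_1(x_1)\cdots F_\ell(x_\ell)]-\E F_1\cdots\E F_\ell\bigr\|_2\le2^{-m}(12bmM)^\ell.
\]
\end{lemma}

\begin{proof}
\emph{The steps.} We use a small-bias distribution of \cite{AGHP92}. For $a\ge1$, let $N_a\ge2^a/(2a)$ be the number of irreducible polynomials of degree $a$ in $\mathbb F_2[T]$. Choose such a polynomial $\phi$ and a vector $y\in\mathbb F_2^a$ uniformly. Let $\nu_a$ be the law of
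\[
u=\bigl(\langle y,\,T^i\bmod\phi\rangle\bigr)_{0\le i<b}\in\mathbb F_2^b.
\]
For $\alpha\ne0$, the bias $\E(-1)^{\langle\alpha,u\rangle}$ is the probability that $\phi$ divides $\sum_i\alpha_iT^i$. This is at most $(b/a)/N_a\le2b\,2^{-a}$. Let $\nu_0$ be the point mass at $0$, and put $N_0=1$.

On $L^2(\mathbb F_2^b;\R^w)$, define $(P_ag)(x)=\E_{u\sim\nu_a}g(x+u)$ and $Jg=\E g$. These operators are diagonal in the Fourier basis, so $\|P_a-J\|\le2b\,2^{-a}$ for all $a\ge0$. Put $P_{-1}=0$ and $\nabla_a=P_a-P_{a-1}$. Then
\[
J=\sum_{a\ge0}\nabla_a,\qquad\|\nabla_a\|\le6b\,2^{-a}.
\]

\emph{The truncation.} Let $\mathbf F_j$ be pointwise multiplication by $F_j$, so that $\|\mathbf F_j\|\le M$. Let $\iota$ be the isometric embedding of $\R^w$ as the constant functions. Define the multilinear map
\[
\Phi(X_1,\dots,X_{\ell-1})=\iota^*\mathbf F_1X_1\mathbf F_2\cdots X_{\ell-1}\mathbf F_\ell\,\iota.
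\]
We have $\Phi(J,\dots,J)=\E F_1\cdots\E F_\ell$. Also, $\Phi(P_{a_1},\dots,P_{a_{\ell-1}})$ is the mean of $F_1(x_1)\cdots F_\ell(x_\ell)$ when $x_1$ is uniform and $x_{j+1}=x_j+u_j$, with independent $u_j\sim\nu_{a_j}$. Write $|a|=\sum_ja_j$. Our estimate is
\begin{equation}\label{eq:grid}
\sum_{|a|\le m}\Phi(\nabla_{a_1},\dots,\nabla_{a_{\ell-1}}).
\end{equation}
For $|a|>m$ we have $2^{-|a|}\le2^{1-m}2^{-|a|/m}$. Moreover, $\sum_{i\ge0}2^{-i/m}\le2m$. Hence \eqref{eq:grid} differs from $\Phi(J,\dots,J)$ in norm by at most
\[
M^\ell(6b)^{\ell-1}\sum_{|a|>m}2^{-|a|}\le M^\ell(6b)^{\ell-1}\,2^{1-m}(2m)^{\ell-1}\le2^{-m}(12bmM)^\ell.
\]

\emph{The seed.} The seed consists of $x_1$, an index, and a pool of $2m$ bits. For each $j<\ell$, the index gives a number $a_j$ of $\lceil\log(m+1)\rceil$ bits and a bit $c_j$. Its length is $p\le\ell\log(4m)$. Put $a'_j=a_j-c_j$. If $|a|>m$ or some $a_j'<0$, set $\omega=0$.

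Otherwise, for each $j$ with $a'_j\ge1$, read from the next $2a'_j$ bits of the pool a monic polynomial $\phi_j$ of degree $a'_j$ and a vector $y_j$. These define $u_j$. If $a'_j=0$, take $u_j=0$. Set $\omega=0$ if some $\phi_j$ is reducible, and otherwise set
\[
\omega=2^p\prod_{j<\ell}(-1)^{c_j}\,2^{a'_j}/N_{a'_j}.
\]
The weighted mean is then exactly \eqref{eq:grid}, and $|\omega|\le(4m\cdot2m)^\ell$. Irreducibility can be tested by repeated squaring and gcd computations, and $N_a$ is given by the M\"obius formula. Both take polynomial time and linear space.
\end{proof}

\subsection{Error reduction from the signed walk.}

\begin{lemma}\label{lem:reduce}
Let $(G,\sigma)$ be an explicit $\delta$-WPRG for $\cB_{n,s,w}$ with $\delta\le(4n)^{-2}$, seed length $b\ge s$, and integer weights bounded by $W\ge1$. Put
\[
k=\lceil2(H+1)/\log(1/\delta)\rceil,\qquad Q=nwWb\lceil H\rceil.
\]
Then there is an explicit $Q^{O(k)}$-bounded $\eps$-WPRG with seed length $b+2H+O(k\log Q)$.
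\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rich}. Its error is $(4n\delta)^k\le\delta^{k/2}\le\eps/2$.

The new seed consists of a template index of $p=O(k\log n)$ bits and a seed of Lemma~\ref{lem:walk}. In that lemma we take $\ell=2k$ and $m=\lceil H+Ck\log Q\rceil$, for a large constant $C$. The output is $(g_1(x_1),\dots,g_{2k}(x_{2k}))$, with weight $2^p\omega\prod_j\rho_j(x_j)$. An index that names no template gets weight $0$.

Fix $f$ and a template. Let $F_j(x)$ be $\rho_j(x)$ times the transition matrix of $f$ on $g_j(x)$, so that $\|F_j(x)\|_2\le W\sqrt w$. The start vector has Euclidean norm $1$, and the accept vector has norm at most $\sqrt w$. Summing Lemma~\ref{lem:walk} over the templates bounds the additional error by
\[
(2n)^k\sqrt w\;2^{-m}\bigl(12bmW\sqrt w\bigr)^{2k}\le2^{-m}(mQ)^{ck}
\]
for an absolute constant $c$. Since $k\le2H$, we have $m\le4CQ^2$. The error is therefore at most $\eps\,Q^{-Ck}(4CQ^3)^{ck}$, which is at most $\eps/2$ for large $C$ because $Q\ge4$.

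The seed length is at most $p+b+2m+2k\log(4m)=b+2H+O(k\log Q)$. The weights are at most $2^p(8m^2W)^{2k}=Q^{O(k)}$. The generator stores one $x_j$ at a time. Its weight is a ratio of integers whose lengths are linear in the seed length. So it is explicit.
\end{proof}

\subsection{A base generator with small weights.}

The next lemma is the iterated length reduction of \cite{CW26}. We choose its parameters so that the weights do not grow as the error decreases. Let $k_0=\lceil1+\tau\rceil$, and note that $k_0\log n\le3L$.

\begin{lemma}\label{lem:base}
Let $R\ge L$. Suppose that $\cB_{n,s,w}$ has an explicit PRG with seed length $b_0\ge s$ and error $\delta_0=2^{-(R+1)/k_0}/(4n)$. Then it has an explicit $2^{-R}$-WPRG with seed length $b_0+O(R\log\log(3+\tau))$ and integer weights bounded by $2^{O(L)}$.
\end{lemma}

\begin{proof}
Let $k_i=\lceil k_0^{2^{-i}}\rceil$, and let $h$ be the first index with $k_h=2$. Then $h=O(\log\log(3+\tau))$ and $\sum_{i=1}^hk_i\log k_i=O(k_0)=O(L)$. Put $R'=\lceil R+CL\rceil$ for a large constant $C$.

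Reduction $0$ is Lemma~\ref{lem:rich} with the given PRG and $k=k_0$. It has error $2^{-R-1}$ and leads to $\cB_{2k_0,b_0,w}$.

For $i=1,\dots,h$, we start from length $n_i=2k_{i-1}\le2k_i^2$ and symbols of $b_{i-1}$ bits. Take the PRG of Theorem~\ref{thm:armoni} for width $2^{R'}\ge w$ and error $\delta_i=2^{-R'/k_i}/(4n_i)$. Here $\log(n_i/\delta_i)=O(R'/k_i)$, so its seed length is
\[
b_i=b_{i-1}+O\bigl(R'(1+\log n_i/\log k_i)\bigr)=b_{i-1}+O(R').
\]
Lemma~\ref{lem:rich} with $k=k_i$ now gives reduction $i$. It has error $2^{-R'}$ and leads to $\cB_{2k_i,b_i,w}$.

The final programs have length $4$. Theorem~\ref{thm:armoni} fools them with error $2^{-R'}$ and seed length $b_h+O(R')$.

The indices of all the reductions have total length $O(k_0\log n+\sum_{i\ge1}k_i\log k_i)=O(L)$. The product of their weights is $2^{O(L)}$, where the constant does not depend on $C$. By Lemma~\ref{lem:comp}, the total error is at most $2^{-R-1}+(h+1)2^{O(L)}2^{-R'}\le2^{-R}$ for large $C$. The seed length is $b_0+O((h+1)R)$. In each reduction, an output symbol depends on the index and on only one input symbol. Hence the composition can be evaluated symbol by symbol in linear space and polynomial time.
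\end{proof}

\subsection{Combining the reductions.}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
If $H\ge ns$, output a uniform string. So assume $H<ns\le(nw)^2$, and set
\[
R=6L+\sqrt{HL/\Lambda}.
\]
Apply Theorem~\ref{thm:armoni} with width $2^{\lceil R\rceil}$ and the error $\delta_0$ of Lemma~\ref{lem:base}. Since $\log(n/\delta_0)=O(R/k_0)$, the seed length is $b_0=s+O(R(1+\log n/\log k_0))$. Lemma~\ref{lem:base} gives a WPRG with error $2^{-R}\le(4n)^{-2}$, weights bounded by $2^{O(L)}$, and seed length
\[
b=s+O(R\Lambda)=s+O(D+\sqrt{DH}).
\]
Now apply Lemma~\ref{lem:reduce}. Both $b$ and $H$ are $\poly(nw)$, so $\log Q=O(L)$. Therefore
\[
k\log Q=O(L+HL/R)=O(L+\sqrt{DH}).
\]
This gives the stated seed length and weights.
\end{proof}

Theorem~\ref{thm:main} is the case $s=1$. Its last assertion follows from the AM--GM inequality.

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
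We may assume $b_0,H<ns$, since otherwise a uniform string suffices. Let $R=aL$ and $A=a+4$, for a constant $a\ge6$. Since $(R+1)/k_0\le(a+1)\log n$ and $4n\le n^3$, we have $n^{-A}\le\delta_0$. Apply Lemma~\ref{lem:base} and then Lemma~\ref{lem:reduce}. Here $\log Q=O(L\log a)$ and $k=O(1+H/(aL))$. The seed length is thus
\[
b_0+O\bigl(aL\log\log(3+\tau)\bigr)+2H+O\bigl(H(\log a)/a\bigr).
\]
Take $a$ large enough that the last term is at most $\gamma H$.
\end{proof}

\subsection{Optimality of the exponent.}

The standard lower bound for small-bias spaces (compare \cite{Alo09}) also applies to signed weights.

\begin{proposition}\label{prop:lower}
Every $\eps$-WPRG for $\cB_{n,1,2}$ has seed length $d\ge\min\{n,2\log(1/\eps)\}-5$.
\end{proposition}

\begin{proof}
Let $\mu(z)=2^{-d}\sum_{r:G(r)=z}\sigma(r)$ and $\hat\mu(\alpha)=\sum_z\mu(z)(-1)^{\langle\alpha,z\rangle}$. Each character is a difference of two programs of width $2$. Hence $|\hat\mu(\alpha)|\le2\eps$ for $\alpha\ne0$, and $1/2\le\hat\mu(0)\le2$. By Cauchy--Schwarz and Parseval,
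\[
\tfrac14\le\Bigl(\sum_z\mu(z)\Bigr)^2\le2^d\sum_z\mu(z)^2\le2^d\bigl(4\cdot2^{-n}+4\eps^2\bigr).\qedhere
\]
\end{proof}

\section{Lower bound for certified WPRGs.}

In this section we prove Theorem~\ref{thm:barrier}. An edge of a branching program is identified by its tail and its label. Let $\pi(z)$ be the set of edges on the path of $z$, and note that $\pi(z)$ determines $z$. Give each edge $e$ a variable $\xi_e$, and write $\xi^U=\prod_{e\in U}\xi_e$.

Suppose the program has width at most $w/2$. For every assignment of signs to the variables, the function $z\mapsto\xi^{\pi(z)}$ is a difference of two ROBPs of width $w$. So every $\eps$-WPRG satisfies
\begin{equation}\label{eq:cert}
2\eps-\E_z\bigl[\xi^{\pi(z)}\bigr]+\E_r\bigl[\sigma(r)\,\xi^{\pi(G(r))}\bigr]\ge0\qquad\text{whenever all }\xi_e\in\{\pm1\}.
\end{equation}

\begin{definition}\label{def:cert}
An $\eps$-WPRG for $\cB_{n,1,w}$ is \textbf{$t$-certified} if the following holds for every binary program of length $n$ and width at most $w/2$. The left side of \eqref{eq:cert} agrees, on all sign assignments, with a sum of squares of polynomials of degree at most $t$.
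\end{definition}

For the rest of the section, $w$ is sufficiently large and $q$ is the largest power of two with $2q^9\le w$. Thus $\log q\ge(\log w)/10$. We set
\[
\Sigma=\{0,1\}^{\log q},\qquad k=\lfloor(\log w)^{1/5}\rfloor,\qquad t=\lfloor2^{\sqrt{\log w}}\rfloor.
\]
We also fix an integer $1\le M\le k$, to be chosen later, and put $\Pi=6M+1$. All strings over $\Sigma$ below have length at most $k$.

\subsection{Pseudo-tests.}

A \emph{pseudo-expectation} is a linear functional $\PE$ on polynomials of degree at most $2t$, modulo the relations $\xi_e^2=1$, such that $\PE1=1$ and $\PE p^2\ge0$ whenever $\deg p\le t$. A \emph{pseudo-test} is a convex combination of functions $z\mapsto\PE\,\xi^{\pi(z)}$. Each of these functions may use its own program of width $q^8$ over $\Sigma$ and its own pseudo-expectation.

The constants $\pm1$ are pseudo-tests, and hence so is $0$. We write $\|g\|_*\le\lambda$ if $g/\lambda$ is a pseudo-test. By convexity, these bounds add when functions are added.

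\begin{lemma}\label{lem:tests}
Let $\|g\|_*\le\lambda$ and $\|g'\|_*\le\lambda'$.
\begin{enumerate}
\item The function $(z,z')\mapsto g(z)g'(z')$ on concatenated strings has $\|\cdot\|_*\le\lambda\lambda'$.
\item A $t$-certified $\eps$-WPRG with $n\ge\log^2w$ satisfies $\E g-\E_r[\sigma(r)g(G(r))]\le2\eps\lambda$, where $g$ reads a prefix of $G(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, direct all final edges of the first program to the start node of the second, and take the product of the two functionals. Its moment matrix is a principal submatrix of a tensor product of positive semidefinite matrices.

For the second item, simulate the program over $\Sigma$ by a binary program of width $q^9$ that buffers the current symbol. The edges that read the last bit of a symbol correspond to the original edges. Set all other variables to $1$, and apply $\PE$ to the sum of squares in Definition~\ref{def:cert}.
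\end{proof}

\subsection{Planting a set of strings.}

\begin{lemma}\label{lem:plant}
Let $P\subseteq\Sigma^\ell$, where $\ell\le k$ and $|P|\le q^M$. Let $J_1,\dots,J_\Pi$ be consecutive nonempty intervals at the end of $[\ell]$. Assume that
\begin{enumerate}
\item[(i)] any two distinct strings of $P$ differ before $J_1$;
\item[(ii)] for each $j$, at most $q$ strings of $P$ have any given restriction to $J_j$.
\end{enumerate}
Then $\|\mathbf 1_P\|_*\le2$.
\end{lemma}

\begin{proof}
Choose a program of width $q^8$ by picking the head of every edge independently and uniformly. For $A\subseteq P$, let $\Gamma(A)$ be the union of the paths of $A$. Let $\partial A$ be the set of edges used by an odd number of these paths. Define the number of \emph{merges} by
\[
\mer(A)=\sum_v\bigl(\mathrm{indeg}_{\Gamma(A)}(v)-1\bigr),
\]
where $v$ ranges over the nodes of $\Gamma(A)$ other than the start node. Put $K=\lfloor q^{1/k}\rfloor$.

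\medskip\noindent\emph{Step 1: two likely events.}
Call $z\in P$ \emph{isolated} if no other string of $P$ uses the same edges as $z$ throughout some $J_j$. Two paths meet after their strings first differ with probability at most $k/q^8$. By (i) and (ii), each $z$ is therefore isolated with probability at least $1-\Pi k/q^7\ge3/4$. Let $P'$ be the set of isolated strings.

Say that $B\subseteq A$ \emph{covers $A$ on $J_j$} if $\Gamma(A)$ and $\Gamma(B)$ have the same edges in $J_j$. Let $\mathcal G$ be the event that
\begin{equation}\label{eq:G}
\mer(A)<M|B|\quad\text{whenever }1\le|B|\le K\text{ and }B\text{ covers }A\subseteq P\text{ on some }J_j.
\end{equation}
We claim that $\Pr[\mathcal G]\ge3/4$. Suppose that \eqref{eq:G} fails with $|B|=b$. At most $2Mb$ edges suffice to exhibit $Mb$ merges. So there is a set $A'\subseteq A$ with $|A'|\le2Mb$ and $\mer(A')\ge Mb$. At each position of $J_j$, each string of $A'$ agrees with some string of $B$. By (ii), $A'$ lies in a set of at most $b^kq\le q^2$ strings that depends only on $B$ and $j$. For each $b$, there are thus at most $kq^{Mb}q^{4Mb}$ candidate triples $(j,B,A')$, and this list does not depend on the program.

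Fix $A'$, and reveal the heads of the edges it uses, layer by layer. At most $2Mbk$ heads are revealed. Each hits a node already reached with conditional probability at most $2Mb/q^8$, and $\mer(A')$ is the number of hits. Hence
\[
\Pr[\mer(A')\ge Mb]\le(4M^2b^2k/q^8)^{Mb}\le q^{-7Mb}.
\]
So $\mathcal G$ fails with probability at most $\sum_{b\ge1}kq^{-2Mb}\le1/4$.

\medskip\noindent\emph{Step 2: expansion.}
Assume $\mathcal G$, and let $A\subseteq P'$ with $1\le|A|\le K$. Call an edge \emph{private} if exactly one path of $A$ uses it. Let $u$ be the largest number of private edges in a single layer. We claim that
\begin{equation}\label{eq:expand}
|A|\le(5Mu)^k,\qquad\text{and}\qquad u\ge2\ \text{ if }|A|\ge2.
\end{equation}
Let $m=\mer(A)$, and let $m_j$ count the merges at heads of edges in $J_j$. Let $v_j$ count the nodes of $\Gamma(A)$ at the end of $J_j$.

First, some set of at most $v_j+m_j$ strings covers $A$ on $J_j$. To see this, add strings one at a time, each covering a new edge in $J_j$. The last new edge of each string either reaches a new node at the end of $J_j$, or creates a new merge in $J_j$. By \eqref{eq:G},
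\begin{equation}\label{eq:a}
m\le M(v_j+m_j).
\end{equation}

Second, for $j<\Pi$ we have
\begin{equation}\label{eq:b}
v_j\le u+2m_{j+1}.
\end{equation}
From each of the $v_j$ nodes, follow one path of $A$ through $J_{j+1}$, stopping if it enters a node of indegree at least $2$. The final edges of these walks are distinct, because each can be traced back uniquely. At most $2m_{j+1}$ of them enter a node of indegree at least $2$. In every other case, any path that uses the final edge agrees with the walk throughout $J_{j+1}$. By isolation, that edge is private. This proves \eqref{eq:b}.

Substitute \eqref{eq:b} into \eqref{eq:a} and sum over $j=1,\dots,6M$. This gives $6Mm\le M(6Mu+3m)$, so $m\le2Mu$. Consequently $1\le v_1\le5Mu$. By isolation, a string of $A$ is determined by its edges in $J_1$. Counting these routes backwards gives
\[
|A|\le v_1(m+1)^{k-1}\le(5Mu)^k.
\]
If $u=1$, then $m\le2M<\Pi$, so some $J_j$ has no merges. In that interval the last edge of every path is private, and hence $|A|=1$. This proves \eqref{eq:expand}.

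\medskip\noindent\emph{Step 3: the pseudo-expectation.}
We follow \cite{Gri01,Sch08}. Assume $\mathcal G$, and fix signs $\eta_z$ for $z\in P$. For $|U|\le2t$, define
\[
\PE\,\xi^U=\begin{cases}\prod_{z\in A}\eta_z&\text{if }U=\partial A\text{ for some }A\subseteq P'\text{ with }|A|\le K,\\0&\text{otherwise.}\end{cases}
\]
Private edges belong to $\partial A$. So by \eqref{eq:expand}, any such $A$ has size at most $(10Mt)^k$. This is at most $K/2$, because $k^2\log(10Mt)=o(\log q)$. The symmetric difference of two such sets therefore has size at most $K$. In particular $A$ is unique, since by \eqref{eq:expand} a nonempty subset of $P'$ of size at most $K$ has a private edge.

For sets of at most $t$ edges, write $U\sim V$ if $\PE\,\xi^{U\triangle V}\ne0$. By the observation on symmetric differences, this is an equivalence relation. On the class of $U_0$ we have
\[
\PE\,\xi^{U\triangle V}=\PE\,\xi^{U\triangle U_0}\cdot\PE\,\xi^{V\triangle U_0}.
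\]
The moment matrix is thus a direct sum of positive semidefinite blocks of rank one, and $\PE$ is a pseudo-expectation.

For any $y\in\Sigma^\ell$, the set $\pi(y)$ has one edge in each layer. By \eqref{eq:expand}, the equality $\pi(y)=\partial A$ forces $|A|=1$, and so $A=\{y\}$. Hence $\PE\,\xi^{\pi(y)}$ equals $\eta_y$ for $y\in P'$, and equals $0$ for all other $y$.

Finally, for $z\in P$ let $p_z=\Pr[\mathcal G\text{ and }z\in P']\ge1/2$. Choose the signs independently of the program, with $\E\eta_z=1/(2p_z)$. Use the zero test when $\mathcal G$ fails. The average of the resulting pseudo-tests is $\mathbf 1_P/2$.
\end{proof}

\subsection{Recursion of tests.}

Let $r\ge4\Pi$ be an integer with $r^{3^M}\le k$. For $0\le c\le M$, put
\[
r_c=r^{3^{M-c}},\qquad\ell_c=\prod_{i=1}^c(\Pi r_i).
\]
Then $\ell_M\le\prod_{i=1}^Mr_i^2\le r^{3^M}\le k$.

\begin{lemma}\label{lem:rec}
For every $T\subseteq\Sigma^{\ell_c}$ with $|T|<q^c$, there is a function $g:\Sigma^{\ell_c}\to\{0,1\}$ that vanishes on $T$ and satisfies
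\[
\E g\ge1-c\,\ell_c/q,\qquad\|g\|_*\le q^{4/r_c}.
\]
\end{lemma}

\begin{proof}
For $c=0$ the set $T$ is empty, and we take $g=1$. For $c\ge1$, divide $[\ell_c]$ into $r_c$ \emph{windows}. Divide each window into $\Pi$ intervals of length $\ell_{c-1}$.

For each interval $J$, let $T_J$ be the set of patterns on $J$ that occur in at least $q$ strings of $T$. Then $|T_J|<q^{c-1}$, so induction gives a function $g_J$ that vanishes on $T_J$. Let $Q_i$ be the product of the functions $g_J$ in window $i$.

For a string $y$ that fills the first $i$ windows, let $N(y)$ be the number of its extensions in $T$. Let $y^-$ be its first $i-1$ windows. For $i=2,\dots,r_c$ in turn, let $C_i$ consist of the strings $y$ that have no prefix in an earlier $C_{i'}$ and satisfy
\[
(Q_1\cdots Q_i)(y)=1,\qquad N(y)\ge1,\qquad N(y)\ge q^{-2/r_c}N(y^-).
\]
Define
\[
g=Q_1\cdots Q_{r_c}-\sum_{i=2}^{r_c}\mathbf 1_{C_i}\,Q_{i+1}\cdots Q_{r_c}.
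\]
This is the indicator of the strings that pass every $Q_i$ and have no prefix in any $C_i$.

Suppose that $z\in T$ passes every $Q_i$. Along $z$, the count $N$ is less than $q$ after the first window, and it is $1$ at the end. So in some window it drops by a factor of at most $q^{1/(r_c-1)}\le q^{2/r_c}$. Hence $z$ has a prefix in some $C_i$, and $g(z)=0$.

Each $C_i$ has fewer than $q^M$ strings, each of length at least $\Pi$. Its density is therefore at most $1/q$, and
\[
\Pr[g=0]\le\Pi r_c\,(c-1)\ell_{c-1}/q+r_c/q\le c\,\ell_c/q.
\]

It remains to bound $\|g\|_*$. Each $y^-$ has at most $q^{2/r_c}$ extensions in $C_i$. So $C_i$ splits into at most $q^{2/r_c}$ sets that satisfy condition (i) of Lemma~\ref{lem:plant}, with the intervals of window $i$. They also satisfy (ii), because their strings avoid each $T_J$ and extend to distinct strings of $T$. Thus $\|\mathbf 1_{C_i}\|_*\le2q^{2/r_c}$. By Lemma~\ref{lem:tests},
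\[
\|g\|_*\le2r_c\,q^{2/r_c}\bigl(q^{4/r_c^3}\bigr)^{\Pi r_c}\le q^{4/r_c}.
\]
The last step uses $4\Pi\le r_c$ and $2r_c\le2k\le q^{1/k}\le q^{1/r_c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Put
\[
\rho=\max\Bigl\{2,\frac{\log w}{\log(1/\eps)}\Bigr\},\qquad M=\Bigl\lfloor\frac{\log\log\log w-\log\log\rho-5}{3}\Bigr\rfloor.
\]
If $M\le0$, there is nothing to prove. Otherwise let $r=\max\{4\Pi,\lceil\rho\rceil\}\le28M\rho$. Then
\[
3^M\log r\le6M3^M\log\rho\le6\cdot8^M\log\rho\le\tfrac15\log\log w,
\]
so $r^{3^M}\le k$, as required.

Suppose that a $t$-certified $\eps$-WPRG has fewer than $q^M$ seeds. Let $T$ be the set of prefixes of its outputs that consist of $\ell_M$ symbols. Lemma~\ref{lem:rec} gives a function $g$ that vanishes on every output and satisfies
\[
\E g\ge1-k^2/q\ge\tfrac12,\qquad\|g\|_*\le q^{4/r}\le w^{1/(2r)}\le\eps^{-1/2}.
\]
Lemma~\ref{lem:tests} now gives $1/2\le2\sqrt\eps$, which contradicts $\eps<1/16$. So the seed length is at least $M\log q$, and this is at least the stated bound.
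\end{proof}

\appendix
\section{A proof for Lemma~\ref{lem:rich}.}\label{app:rich}

Let $A_i=\E f^{[i-1,i]}$ and $B_{ii}=I$. For $i<j$, let
\[
B_{ij}=\E_x\bigl[\sigma(x)\,f^{[i,j]}(G(x)_{i+1},\dots,G(x)_j)\bigr].
\]
Replace the transitions of $f$ outside this interval by identities. Choose any start node, and accept on the positive entries, or on the negative entries, of the corresponding row of $B_{ij}-A_{i+1}\cdots A_j$. The WPRG fools both programs, so
\[
\|B_{ij}-A_{i+1}\cdots A_j\|_\infty\le2\delta.
\]

Consider block matrices indexed by $0,\dots,n$. Let $\mathbf L$ have $I$ on the diagonal, $-A_i$ in position $(i-1,i)$, and zeros elsewhere. Then $(\mathbf L^{-1})_{ij}=A_{i+1}\cdots A_j$ for $i\le j$. Let $\mathbf B$ be the upper triangular matrix with blocks $B_{ij}$, and put $\Delta=I-\mathbf B\mathbf L$. The matrix $\Delta$ is strictly upper triangular, with
\[
\Delta_{ij}=B_{i,j-1}A_j-B_{ij},\qquad\|\Delta_{ij}\|_\infty\le4\delta.
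\]
Since $\mathbf B=(I-\Delta)\mathbf L^{-1}$, we have
\[
\mathbf L^{-1}-\sum_{h<k}\Delta^h\mathbf B=\Delta^k\mathbf L^{-1}.
\]
The $(0,n)$ block of the right side is a sum of at most $n^k$ products, each of norm at most $(4\delta)^k$. This gives the error bound.

The $(0,n)$ block of $\sum_{h<k}\Delta^h\mathbf B$ expands into at most $\sum_{h<k}(2n)^h\le(2n)^k$ signed products. A product is specified by $h$, by $h$ cut points, and by a choice of one of the two terms in each factor $\Delta_{ij}$. This takes $O(k\log n)$ bits. Each product has at most $2k-1$ factors of the form $B_{ij}$ or $A_j$.

A factor $B_{ij}$ with $i<j$ is an average over a seed $x$, with weight $\sigma(x)$. A factor $A_j$ is an average over the first $s$ bits of $x$, with weight $1$. A factor $B_{ii}$ is an empty interval, with weight $1$. Pad with empty intervals to reach $2k$ factors, and absorb the sign into $\rho_1$. These are the templates. \qed

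\end{document}
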